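\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\mR}{\mathcal{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\cN}{\mathbb{C}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\uS}{\mathbb{S}}
\newcommand{\llg}{\lambda}
\newcommand{\ag}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\eg}{\varepsilon}
\newcommand{\Og}{\Omega}
\newcommand{\cOg}{\overline{\Omega}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diam}{diam}

\title[Spherical means with centers on a closed hypersurface]{Range description for a spherical mean transform with centers on a general closed hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

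\begin{document}

\begin{abstract}
Consider the means of a function, supported in a bounded domain of a hyperbolic or Euclidean space, over the spheres centered on the boundary of the domain. For a ball, the range of this transform is known to be described by a support condition and an orthogonality condition. We determine the domains with real analytic boundary for which these conditions describe the image of the compactly supported smooth functions: they are exactly those whose closure contains all centers of curvature of the boundary. The same criterion holds for generic smooth boundaries.

We also describe the range for every smooth bounded domain with connected complement, using an orthogonality condition that involves the exterior eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Throughout, $n\ge2$ and $X$ is either the hyperbolic space $\Hs^n$ of curvature $-1$, in the unit ball model, or the Euclidean space $\rN^n$. We write $d$ for the distance and $\Delta$ for the Laplace--Beltrami operator. To treat both spaces at once, we put, for $\eta\in\uS^{n-1}$,
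\[
\begin{array}{llll}
\gamma=\frac{n-1}{2}, & Q(r)=\cosh r-1, & e_{\llg,\eta}(x)=\left(\frac{1-|x|^2}{|x-\eta|^2}\right)^{\gamma+i\llg} & \mbox{on } \Hs^n,\\[6pt]
\gamma=0, & Q(r)=r^2/2, & e_{\llg,\eta}(x)=e^{i\llg x\cdot\eta} & \mbox{on } \rN^n.
\end{array}
\]
A sphere of radius $r$ has area $A(r)=|\uS^{n-1}|\,Q'(r)^{n-1}$. The operator $L=-\Delta-\gamma^2$ is nonnegative, and $Le_{\llg,\eta}=\llg^2e_{\llg,\eta}$. The average of $e_{\llg,\eta}(x)$ over $\eta$ is the spherical function $h_\llg(r)$, where $r=d(x,0)$.

Let $\Og\subset X$ be a bounded connected open set with smooth boundary $S$, outer unit normal $\nu$, and exterior $\Og'=X\setminus\cOg$. Denote by $\mR(f)(x,r)$ the mean of $f$ over the sphere with center $x$ and radius $r$, and by $\mR_S(f)$ its restriction to $x\in S$. Our subject is the range of $\mR_S$. For a set $M$, open or closed, $C_0^\infty(M)$ denotes the smooth functions on the ambient manifold whose support is a compact subset of $M$.

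The range is well understood when $S$ is a sphere. In $\rN^n$ it was described by Ambartsoumian and Kuchment \cite{AmK} for $n=2$, by Finch and Rakesh \cite{FR} for odd $n$, and by Agranovsky, Kuchment, and Quinto \cite{AKQ} for all $n$. Three kinds of conditions appear in these works: support, orthogonality, and moment conditions. Agranovsky, Finch, and Kuchment \cite{AFK} showed that the moment conditions are redundant; see also \cite{ANg}. Nguyen \cite{Ng} proved that the other two describe the range for geodesic spheres in $\Hs^n$, and obtained a similar result in spherical geometry. More recent descriptions, by symmetry relations \cite{AAKS1,AAKS2} and from half-time data \cite{KK24}, again concern spheres in $\rN^n$.

These descriptions rest on separation of variables. For other hypersurfaces, the necessity of the conditions was proved in \cite{AKQ}. The description of the range, even for smooth convex $S$, is listed as an open problem in \cite[Section 3.5]{KK09}. There, and in \cite[Remark 2]{AFK}, it is suggested that the moment conditions may no longer be redundant.

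We now formulate the two conditions for a general $S$. Let
\[
\rho(x)=\max_{y\in\cOg}d(x,y),\qquad \mO=\{(x,r)\in S\times\rN:\ 0<r<\rho(x)\}.
\]
Clearly, $\mR_S$ maps $C_0^\infty(\Og)$ into $C_0^\infty(\mO)$, and $C_0^\infty(\cOg)$ into $C_0^\infty(\overline{\mO})$. This is the {\bf smoothness \& support condition}. For a ball of radius $R$, one has $\overline{\mO}=S\times[0,2R]$.

Next, let $\{\varphi_k\}$ be a real orthonormal basis of Dirichlet eigenfunctions in $\Og$, with $L\varphi_k=\llg_k^2\varphi_k$ and $\llg_k>0$. Put
\[
\widehat g(x,\llg)=\int_0^\infty g(x,r)h_\llg(r)A(r)\,dr.
\]
If $g=\mR_S(f)$ with $f\in C_0^\infty(X)$, then $\widehat g(\cdot,\llg)$ is the trace on $S$ of the function $(h_\llg*f)(x)=\int h_\llg(d(x,y))f(y)\,dy$, which is annihilated by $L-\llg^2$. Green's formula in $\Og$ gives the {\bf orthogonality condition}
\begin{equation}\label{E:Orth}
\int_0^\infty\!\!\int_S g(x,r)\,\partial_\nu\varphi_k(x)\,h_{\llg_k}(r)A(r)\,d\sg(x)\,dr=0\quad\mbox{for all }k.
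\end{equation}

Whether these conditions suffice depends on the shape of $S$. Let $\kappa_j(y)$ be the principal curvatures at $y\in S$, with the sign that makes them positive on spheres. The \emph{center of curvature} belonging to $\kappa_j(y)$ is the point $\exp_y(-s\nu)$, where $s>0$ solves $Q''(s)/Q'(s)=\kappa_j(y)$. The left side of this equation is $\coth s$ on $\Hs^n$ and $1/s$ on $\rN^n$. We say that \emph{the evolute of $S$ lies in} a set $M$ if these centers exist for all $y$ and $j$, and belong to $M$.

\begin{theorem}\label{T:Main}
Let $S$ be real analytic.
\begin{itemize}
\item[(a)] The equality
\[
\mR_S\big(C_0^\infty(\Og)\big)=\{g\in C_0^\infty(\mO):\ g\mbox{ satisfies \eqref{E:Orth}}\}
\]
holds if and only if the evolute of $S$ lies in $\cOg$.
\item[(b)] If the evolute lies in $\Og$, then also
\[
\mR_S\big(C_0^\infty(\cOg)\big)=\{g\in C_0^\infty(\overline{\mO}):\ g\mbox{ satisfies \eqref{E:Orth}}\}.
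\]
\item[(c)] If the evolute does not lie in $\cOg$, then some $g\in C_0^\infty(\mO)$ belongs to $\mR_S(C_0^\infty(X))$ but not to $\mR_S(C_0^\infty(\cOg))$. This part holds for every smooth $S$.
\end{itemize}
\end{theorem}

The evolute of a sphere is its center. Thus (b) contains the theorem of \cite{Ng} on $\Hs^n$ and that of \cite{AFK}, and extends them to every analytic hypersurface that is $C^2$-close to a sphere. It also applies far from spheres. For an ellipsoid in $\rN^n$, the evolute lies in $\cOg$ exactly when the ratio of the longest axis to the shortest is at most $\sqrt2$, and in $\Og$ when the ratio is smaller (see the Appendix).

In $\rN^n$, the function $g$ in (c) satisfies the moment conditions of \cite{AKQ}, as does the transform of any compactly supported function. So for analytic $S$, adding the moment conditions in (a) changes nothing: either they follow from the other two conditions, or the three together are insufficient.

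One may also ask when the theorem of \cite{Ng} holds word for word, with $2R$ replaced by the diameter. We say that $\Og$ has \emph{constant width} if $\rho$ is constant on $S$.

\begin{cor}\label{C:Width}
Let $S$ be real analytic. The conditions $g\in C_0^\infty(S\times[0,\diam\Og])$ and \eqref{E:Orth} describe $\mR_S(C_0^\infty(\cOg))$ if and only if $\Og$ has constant width.
\end{cor}

We prove two results without analyticity. Theorem \ref{T:Smooth} describes $\mR_S(C_0^\infty(\cOg))$ for \emph{every} smooth $S$ with connected exterior, convex or not, by replacing \eqref{E:Orth} with an exterior orthogonality condition. Theorem \ref{T:Generic} shows that Theorem \ref{T:Main}(a) holds for generic smooth $S$. We do not decide whether (a) holds for all smooth $S$, or whether (b) persists when the evolute lies in $\cOg$ and touches $S$. Spaces of positive curvature are not considered.

Theorem \ref{T:Main} and Corollary \ref{C:Width} are proved in Section \ref{S:Proof}, except for one lemma, which occupies Section \ref{S:LM}. Section \ref{S:Smooth} deals with smooth hypersurfaces. Two auxiliary propositions are proved in the Appendix.

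\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}
The main task is sufficiency, which takes three steps. First, we attach to $g$ a wave inside $\Og$ and a wave outside $\Og$ with the same boundary values. The function $g$ is in the range if the jump $\psi$ between their normal derivatives is zero. Second, we show that $\psi$ is microlocally analytic in the time direction. Third, we deduce that $\psi=0$.

The internal wave is constructed as in \cite{AKQ,Ng}. An exterior problem was used to describe the range for spheres in \cite{KK24}. The use of analytic wave front sets to prove support theorems goes back to Boman and Quinto \cite{BQ}, and Section \ref{S:LM} is close in spirit to Boman's vanishing theorem \cite{Bo}.

\subsection{Preliminaries}
We begin with the geometric meaning of the condition on the evolute.

\begin{prop}\label{P:Geo}
Let $S$ be smooth. Its evolute lies in $\cOg$ if and only if
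\begin{equation}\label{E:Far}
\mbox{for every $y\in S$ there is $y^*\in S$ with } d(y^*,y)=\rho(y^*).
\end{equation}
In this case $\cOg$ is strictly convex, $y^*$ is the other end of the normal chord at $y$, and $\rho$ is smooth in $\Og'$. If the evolute lies in $\Og$, then for $x$ near $S$ the function $Q(d(x,\cdot))$ has exactly two critical points on $S$, a nondegenerate minimum and a nondegenerate maximum.
\end{prop}

Let $\Box=\partial_t^2+L$. We use the Fourier transform $\widetilde v(\llg)=\int e^{i\llg t}v(t)\,dt$, and write $c(D_t)$ for the multiplier with symbol $c(\llg)$. We also set
\[
[v,w]=\int_S(v\,\partial_\nu w-w\,\partial_\nu v)\,d\sg .
\]

The following formulas are classical (see \cite{Hel}, \cite[Chapter 8]{Tay}). The function $\llg\mapsto h_\llg(r)$ is the Fourier transform of an even measure supported in $[-r,r]$. The forward fundamental solution of $\Box$ is $\mG(t,d(x,y))$, where
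\begin{equation}\label{E:Fund}
\mG(t,r)=\tfrac12(2\pi)^{a}\,\chi_+^{a}\big(Q(t)-Q(r)\big)\quad(t>0),\qquad a=\tfrac{1-n}{2},
\end{equation}
and $\chi_+^a(p)=p_+^a/\Gamma(a+1)$ is continued analytically in $a$. We denote the forward and backward solution operators by $\mG_+$ and $\mG_-$. The Fourier transform $\Phi_\llg(r)$ of $\mG(\cdot,r)$ is the kernel of $(L-\llg^2)^{-1}$ for $\Im\llg>0$. For real $\llg\neq0$,
\begin{equation}\label{E:Stone}
\Phi_\llg-\Phi_{-\llg}=c(\llg)h_\llg,\qquad
c(\llg)=\begin{cases}P(\llg),& n\mbox{ odd},\\ P(\llg)\operatorname{sgn}\llg,& n\mbox{ even},\ X=\rN^n,\\ P(\llg)\tanh\pi\llg,& n\mbox{ even},\ X=\Hs^n.\end{cases}
\end{equation}
Here $c$ is odd, and $P$ is a polynomial, depending on $X$, with no zeros in $\rN\setminus\{0\}$.

In what follows, $\WF$ always means the \emph{analytic} wave front set.

\begin{lemma}\label{L:Mult}
Let $v\in C_0^\infty(\rN;H^2(\Og))$ and $w=c(D_t)v$.
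\begin{itemize}
\item[(i)] As $|t|\to\infty$, $w=O(|t|^{-1})$ and $\partial_t^kw=O(|t|^{-2})$ for $k\ge1$, in $H^2(\Og)$.
\item[(ii)] If $n$ is even, then $w=w_++w_-$ and $w_--w_+=P(D_t)v$, where $w_\pm$ is holomorphic in $0<\pm\Im t<1$ and smooth up to the real axis.
\item[(iii)] $\WF(v)$ and $\WF(w)$ contain the same covectors with nonzero $dt$-component.
\end{itemize}
\end{lemma}
\begin{proof}
The function $w$ either decreases rapidly or is the Hilbert transform of a compactly supported smooth function. This gives (i). For (ii), take $w_\pm=\frac12(c\mp P)(D_t)v$; the symbol $c\mp P$ is $O(e^{-\pi|\llg|})$ as $\llg\to\pm\infty$.

The operator $P(D_t)$ is noncharacteristic at the covectors in (iii), which settles odd $n$. For even $n$, write $w=P(D_t)v+2w_+=-P(D_t)v+2w_-$. By (ii), the $dt$-component is nonnegative on $\WF(w_+)$ and nonpositive on $\WF(w_-)$. So one of the two expressions applies at each such covector.
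\end{proof}

Let $\Im\llg\ge0$ and $\llg\ne0$. A solution of $(L-\llg^2)v=0$ in $\Og'$ is called \emph{$\llg$-outgoing} if it equals $\Phi_\llg*\mu$ for some distribution $\mu$ supported in $\cOg$. The next proposition collects standard facts of obstacle scattering.

\begin{prop}\label{P:Ext}
Let $S$ be smooth and $\Og'$ connected.
\begin{itemize}
\item[(i)] If $\llg\neq0$ is real and a distribution $\mu$ supported in $\cOg$ annihilates $e_{\llg,\eta}$ for all $\eta$, then $\Phi_\llg*\mu=0$ in $\Og'$.
\item[(ii)] Each $b\in H^{3/2}(S)$ is the trace of a unique $\llg$-outgoing solution $\Pi_\llg b\in H^2_{loc}(\overline{\Og'})$, which depends continuously on $(\llg,b)$. Moreover, $[\Pi_\llg b_1,\Pi_\llg b_2]=0$.
\item[(iii)] $\|\partial_\nu\Pi_{i\kappa}b\|_{H^{-1/2}(S)}\le C\|b\|_{H^{1/2}(S)}$ for $0<\kappa\le1$.
\end{itemize}
\end{prop}

\subsection{The internal and external solutions}\label{SS:Sol}
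In this subsection, $S$ is only smooth and $\Og'$ is connected.

\begin{defi}
A function $V\in C_0^\infty(\rN;H^2(\Og))$ is \emph{admissible} if it is even in $t$, solves $\Box V=0$, and the trace of $W=c(D_t)V$ on $S\times\rN$ vanishes to infinite order at $t=0$. It is \emph{of type $\eg\ge0$} if, in addition,
\begin{equation}\label{E:Type}
V=0\ \mbox{ for } |t|>\rho(x)-\eg,\qquad W=0\ \mbox{ on } S\times[-\eg,\eg].
\end{equation}
\end{defi}

\begin{lemma}\label{L:Int}
Let $g\in C_0^\infty(S\times[0,\infty))$ satisfy \eqref{E:Orth}. Then there is an admissible $V\in C^\infty(\cOg\times\rN)$ with $\widetilde V=\widehat g$ on $S$. If $g$ is supported in $\{\eg\le r\le\rho(x)-\eg\}$, then $V$ is of type $\eg$.
\end{lemma}
\begin{proof}
Let $g_0$ be the inverse Fourier transform of $\widehat g$. It is smooth and even in $t$. If $g(x,r)=0$ for $r>r_0$, then $g_0(x,t)=0$ for $|t|>r_0$. Let $V$ be the smooth solution of $\Box V=0$ in $\Og\times\rN$ which equals $g_0$ on $S\times\rN$ and vanishes for large negative $t$. Its coefficients $v_k(t)=\int_\Og V\varphi_k\,dx$ satisfy
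\[
v_k''+\llg_k^2v_k=-\int_Sg_0\,\partial_\nu\varphi_k\,d\sg .
\]
By \eqref{E:Orth}, the Fourier transform of the right side vanishes at $\pm\llg_k$. Duhamel's formula then shows that every $v_k$ vanishes at times beyond the support of $g_0$. Hence $V$ has compact support, and by uniqueness it is even.

By \eqref{E:Stone}, for $x\in S$,
\begin{equation}\label{E:Trace}
W(x,t)=\int_0^\infty\big(\mG(t,r)-\mG(-t,r)\big)g(x,r)A(r)\,dr .
\end{equation}
This is the value at the origin of the wave on $X$ with Cauchy data $(0,g(x,d(\cdot,0)))$. It therefore vanishes to infinite order at $t=0$, and it vanishes for $|t|\le\eg$ if $g=0$ for $r\le\eg$. Finally, suppose that $g=0$ for $r>\rho(x)-\eg$. Since $\rho$ is $1$-Lipschitz, finite propagation speed gives $V=0$ for $t<-\rho(x)+\eg$. Evenness gives the rest of \eqref{E:Type}.
\end{proof}

Given an admissible $V$, let $u$ solve the exterior problem
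\[
\Box u=0\ \mbox{ in }\Og'\times\rN,\qquad u=1_{t>0}W\ \mbox{ on } S\times\rN,\qquad u=0\ \mbox{ for } t\le0 .
\]
The boundary data are smooth in $t$. By energy estimates, $u\in C^\infty(\rN;H^2(\Og'))$, and each $t$-derivative of $u$ grows at most polynomially. Since $W$ is odd, the two pieces of
\[
Y(x,t)=\begin{cases}W(x,t),&x\in\Og,\\ u(x,t)-u(x,-t),&x\in\Og',\end{cases}
\]
have the same trace on $S\times\rN$. Hence
\begin{equation}\label{E:Jump}
\Box Y=\psi\,\delta_S,\qquad \psi(x,t)=\partial_\nu W(x,t)-\partial_\nu u(x,t)+\partial_\nu u(x,-t).
\end{equation}
We call $\psi\in C^\infty(\rN;H^{1/2}(S))$ the \emph{jump} of $V$. It is odd in $t$.

\begin{lemma}\label{L:Zero}
If $\psi=0$, then $Y$ is the wave on $X$ with Cauchy data $(0,f)$ for some $f\in C_0^\infty(\cOg)$. If moreover $V$ is of type $\eg>0$, then $f\in C_0^\infty(\Og)$. If $V$ comes from $g$ as in Lemma \ref{L:Int}, then $g=\mR_S(f)$.
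\end{lemma}
\begin{proof}
The function $Y$ is smooth in $t$, and $LY=-Y_{tt}$ on $X\times\rN$. By elliptic regularity, $Y$ is smooth. It is odd in $t$, and $f=Y_t(\cdot,0)$ vanishes in $\Og'$. If $\eg>0$, then $Y=0$ in $\Og'\times(-\eg,\eg)$, and Holmgren's theorem gives $Y=0$ near $S\times\{0\}$. For the last claim, note that \eqref{E:Trace} holds both for $g$ and for $\mR_S(f)$. Thus $\widehat g=\widehat{\mR_S(f)}$, and the transform $g\mapsto\widehat g$ is injective.
\end{proof}

For $\Im\llg>0$ we have $\widetilde u(\llg)=\Pi_\llg\int_0^\infty e^{i\llg t}W|_S\,dt$. By Lemma \ref{L:Mult}(i), one integration by parts, and Proposition \ref{P:Ext}(ii), $\widetilde u(\llg)$ extends continuously to real $\llg\neq0$ as a $\llg$-outgoing solution. On $\rN\setminus\{0\}$, the tempered distribution $\widetilde\psi$ is therefore the continuous function
\begin{equation}\label{E:JumpF}
\widetilde\psi(\llg)=c(\llg)\partial_\nu\widetilde V(\llg)-\partial_\nu\big(\widetilde u(\llg)-\widetilde u(-\llg)\big).
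\end{equation}

\begin{lemma}\label{L:Low}
If \eqref{E:JumpF} vanishes for a dense set of $\llg>0$, then $\psi=0$.
\end{lemma}
\begin{proof}
In this case $\widetilde\psi$ is supported at $0$, so $\psi$ is a polynomial in $t$. By Lemma \ref{L:Mult}(i) and Proposition \ref{P:Ext}(iii), $\int_0^\infty e^{-\kappa t}\psi\,dt=O(\log(1/\kappa))$ in $H^{-1/2}(S)$ as $\kappa\to0+$. Only the zero polynomial has this property.
\end{proof}

\subsection{Analytic regularity of the jump}
From now until the end of Subsection \ref{SS:Van}, $S$ is analytic and its evolute lies in $\cOg$.

A \emph{ray} is a curve $(x(t),t)$, where $x(t)$ is a unit speed geodesic. It carries the characteristic covectors $\pm(dt-\dot x)$. A distribution is \emph{regular} along a piece of a ray if these covectors are not in its wave front set. We use three known theorems.

\begin{itemize}
\item[{\bf (M1)}] \emph{Propagation} \cite{BS,Sj}. If $\Box v$ is regular along a connected piece of a ray, and $v$ is regular at one of its points, then $v$ is regular along the whole piece.
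\item[{\bf (M2)}] \emph{Microlocal Holmgren theorem} \cite[Theorem 8.5.6]{Hor}. Let $v$ be a distribution on an analytic manifold. If a real $C^2$ function $\phi$ attains its minimum over the support of $v$ at $p$, and $d\phi(p)\neq0$, then $(p,\pm d\phi(p))\in\WF(v)$.
\item[{\bf (M3)}] \emph{Transversal reflection}, the analytic Lax--Nirenberg theorem of Schapira \cite{Sch}. Let $v$, smooth in $t$ with values in $H^2$, solve $\Box v=0$ on one side of $S\times\rN$ near a point. Let $\zeta$ be a covector of $S\times\rN$ at that point which is the restriction of two distinct characteristic covectors. These determine two half-rays on the given side. If $v$ is regular along both, then $\zeta\notin\WF(v|_{S\times\rN})$. If $v$ is regular along one of them and $\zeta\notin\WF(v|_{S\times\rN})$, then $\zeta\notin\WF(\partial_\nu v|_{S\times\rN})$.
\end{itemize}

For $y\in S$ and $\tau\in\rN$, define the outward and inward normal rays
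\[
\Gamma^\pm(y,\tau)=\{(\exp_y(\pm s\nu),\,\tau+s):\ s\in\rN\}.
\]
Their parts with $s<0$ and $s>0$ are the \emph{past} and \emph{future halves}. By convexity, the past half of $\Gamma^-$ and the future half of $\Gamma^+$ stay over $\Og'$. The other two halves run along the chord from $y$ to $y^*$, and we consider them only over the interior of that chord. The chord has length $\rho(y^*)\ge\rho_0$, where $\rho_0=\min_S\rho$.

Fix $\tau\ge0$. Choose $\chi\in C_0^\infty(\rN)$ which equals $1$ near $\tau$ and is supported in $|t-\tau|<\rho_0/2$. Put
\[
Y_\tau=\mG_+(\chi\psi\,\delta_S).
\]
On each side of $S$, this single layer potential is smooth in $t$ with values in $H^2$. Its two traces agree, and we denote them by $N_\tau$. Its normal derivative jumps by $\chi\psi$.

\begin{lemma}\label{L:Pos}
If $V$ is of type $\eg$ and $\tau+\eg>0$, then $(y,\tau;\pm dt)\notin\WF(N_\tau)$ for all $y\in S$.
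\end{lemma}
\begin{proof}
Since $Y_\tau=0$ for $t<\tau-\rho_0/2$, (M1) shows that
\begin{equation}\label{E:Past}
\mbox{$Y_\tau$ is regular along the past halves of $\Gamma^+(y,\tau)$ and $\Gamma^-(y,\tau)$.}
\end{equation}
In the same way, $u$ is regular along the past half of $\Gamma^-=\Gamma^-(y,\tau)$. The function $u(x,-t)$ vanishes for $t>-\eg$, hence near $t=\tau$. So $Y-Y_\tau$ is regular on the past half of $\Gamma^-$ near $(y,\tau)$. By \eqref{E:Jump}, it solves the homogeneous wave equation near that point. It is therefore regular on the future half near $(y,\tau)$ as well.

The future half of $\Gamma^-$ reaches $y^*$ at time $\tau+\rho(y^*)>\rho(y^*)-\eg$. Shortly before, it passes through an open set where $V=0$. By (M1) and Lemma \ref{L:Mult}(iii), $Y=W$ is regular along this half. Hence so is $Y_\tau$. Together with \eqref{E:Past}, this shows that $Y_\tau$ is regular along both interior half-rays, and (M3) applies.
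\end{proof}

In the remaining case $\tau=\eg=0$, the ray only runs along the edge of the region where $V$ vanishes. This case needs a different argument, which is given in Section \ref{S:LM}.

\begin{lemma}\label{L:Edge}
If the evolute lies in $\Og$ and $V$ is of type $0$, then $(y,0;\pm dt)\notin\WF(N_0)$ for all $y\in S$.
\end{lemma}

\begin{theorem}\label{T:Reg}
Let $V$ be of type $\eg$. Assume that $\eg>0$ or that the evolute lies in $\Og$. Then
\begin{equation}\label{E:Reg}
(y,\tau;\pm dt)\notin\WF(\psi)\quad\mbox{for all } y\in S,\ \tau\in\rN .
\end{equation}
\end{theorem}
\begin{proof}
Since $\psi$ is odd, we may take $\tau\ge0$. By the two lemmas, the trace of $Y_\tau$ is regular at $(y,\tau;\pm dt)$. Statement \eqref{E:Past}, which holds for $\tau=\eg=0$ too, provides one regular half-ray on each side of $S\times\rN$. By (M3), both normal derivatives of $Y_\tau$ are regular at these covectors. Their difference is $\psi$ near $t=\tau$.
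\end{proof}

\subsection{Vanishing of the jump}\label{SS:Van}

\begin{theorem}\label{T:Van}
If the jump of an admissible $V$ satisfies \eqref{E:Reg}, then it is zero.
\end{theorem}
\begin{proof}
We compare $V$ with a wave $E$ on all of $X$, built from the external solution. The distribution $\mu=\Box(1_{\Og'}u)$ is smooth in $t$ and supported in $S\times[0,\infty)$. Define $E$ by
\[
\widetilde E(\llg)=h_\llg*\widetilde\mu(\llg),\qquad\Im\llg>0 .
\]
Let $\mu_T$ be $\mu$ multiplied by a smooth function of $t$ which equals $1$ for $t\le T$ and $0$ for $t\ge T+1$. Define $E_T$ from $\mu_T$ in the same way.

The derivatives of $h_\llg(d(x,y))$ in $(x,y)$ are bounded, locally uniformly, by a polynomial in $|\llg|$ times $e^{|\Im\llg|d(x,y)}$. By the Paley--Wiener theorem, $E$ and $E_T$ are smooth solutions of the wave equation on $X\times\rN$ which vanish for $t<-\rho(x)$. They agree for $t<T-\rho(x)$, and $E_T=0$ for $t>T+1+\rho(x)$. By \eqref{E:Stone},
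\begin{equation}\label{E:ET}
c(D_t)E_T=\mG_+\mu_T-\mG_-\mu_T .
\end{equation}
Put $H=V-E$ in $\Og\times\rN$.

\smallskip\noindent{\bf Step 1:} \emph{$H$ is regular along the past half of every $\Gamma^+(y,\tau)$.}
Take $T>\tau+\diam\Og$ and let $\Xi=Y-c(D_t)E_T$, so that $\Box\Xi=\psi\delta_S$. For $t<T$ we have $\mG_+\mu_T=1_{\Og'}u$. Hence \eqref{E:ET} gives
\[
\Xi(x,t)=(\mG_-\mu_T)(x,t)-u(x,-t),\qquad x\in\Og',\ t<T .
\]
The right side solves the wave equation in $\Og'\times\rN$ and vanishes for large $t$. So it is regular along the future half of $\Gamma^+(y,\tau)$.

At $(y,\tau)$, the covectors of this ray restrict to $\pm dt$ on $S\times\rN$. By \eqref{E:Reg}, they are not in $\WF(\psi\delta_S)$. Thus (M1) carries the regularity of $\Xi$ to the past half. There $\Xi=c(D_t)(V-E_T)$ and $E_T=E$, so Lemma \ref{L:Mult}(iii) proves the claim.

\smallskip\noindent{\bf Step 2:} \emph{$H=0$.}
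Since $H$ vanishes for large negative $t$, it is enough to show that its trace on $S\times\rN$ is zero. Suppose instead that the support $K$ of the trace is not empty. Let $\tau_0$ be the minimum of $t+\rho(z)$ over $(z,t)\in K$. By finite propagation speed,
\begin{equation}\label{E:Before}
H(x,t)=0\quad\mbox{for } x\in\Og,\ t+\rho(x)<\tau_0 .
\end{equation}

The function $\rho$ need not be smooth on $S$, so we approximate it by $\rho_\delta(z)=\rho(\exp_z(\delta\nu))$, which is smooth for $\delta>0$. Apply (M2) at a point where $t+\rho_\delta(z)$ is minimal on $K$. Let $\delta\to0$ along a sequence for which these points, and the corresponding farthest points, converge. Since wave front sets are closed, we obtain $(z,t_0)\in K$ and $y\in S$ such that $d(z,y)=\rho(z)$, $t_0+\rho(z)=\tau_0$, and
\begin{equation}\label{E:Zeta}
\zeta=dt+d_z\,d(z,y)|_{T_zS}\ \in\ \WF(H|_{S\times\rN})\quad\mbox{at }(z,t_0).
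\end{equation}

The chord from $z$ to $y$ is normal to $S$ at $y$, and by strict convexity it is transversal at $z$. So $\zeta$ determines two interior half-rays. The first goes forward in time along this chord. It is the past half of $\Gamma^+(y,\tau_0)$, and $H$ is regular along it by Step 1.

The second goes backward in time, through points $(x,t_0-s)$ with $x\in\Og$ and $d(x,z)=s>0$. We claim that $\rho(x)<\rho(z)+s$ at these points. Otherwise, a point $y'$ farthest from $x$ would satisfy $d(x,y')=s+d(z,y')$ and $d(z,y')=\rho(z)>0$. Then $z$ would lie strictly between $x$ and $y'$, which is impossible for a point of $S$. By \eqref{E:Before}, $H$ vanishes near each point of the second half-ray. Now (M3) contradicts \eqref{E:Zeta}.

\smallskip\noindent{\bf Step 3:} \emph{$\psi=0$.}
By Step 2 and continuity, $\widetilde V(\llg)=h_\llg*\widetilde\mu(\llg)$ in $\Og$ for $\llg>0$. We also have $\Phi_\llg*\widetilde\mu(\llg)=1_{\Og'}\widetilde u(\llg)$. Consider
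\[
\widetilde Y(\llg)-c(\llg)\,h_\llg*\widetilde\mu(\llg).
\]
This function vanishes in $\Og$, and its two traces on $S$ agree. In $\Og'$ it equals $\Phi_{-\llg}*\widetilde\mu(\llg)-\widetilde u(-\llg)$, which is $(-\llg)$-outgoing. By Proposition \ref{P:Ext}(ii), it is zero. So $\widetilde Y(\llg)$ is smooth across $S$, and Lemma \ref{L:Low} gives $\psi=0$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{T:Main}}
The necessity of the two conditions on $g$ was explained in Section \ref{S:Intro}. Suppose that the evolute lies in $\cOg$ and that $g\in C_0^\infty(\mO)$ satisfies \eqref{E:Orth}. Lemma \ref{L:Int} gives an admissible $V$ of some type $\eg>0$. Its jump vanishes by Theorems \ref{T:Reg} and \ref{T:Van}. Lemma \ref{L:Zero} then gives $g=\mR_S(f)$ with $f\in C_0^\infty(\Og)$. This is the ``if'' part of (a). The same argument with $\eg=0$ proves (b).

For (c), Proposition \ref{P:Geo} provides $y\in S$ with $d(x,y)<\rho(x)$ for all $x\in S$. By compactness, there is a small closed ball $B\subset\Og'$ near $y$ such that $0<d(x,p)<\rho(x)$ for $x\in S$ and $p\in B$. Take a nonzero $f_1\in C_0^\infty(B)$. Then $g=\mR_S(f_1)\in C_0^\infty(\mO)$.

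This $g$ is not in $\mR_S(C_0^\infty(\cOg))$, because $\mR_S$ is injective on $C_0^\infty(X)$. We recall the well known reason. If $\mR_S(f)=0$, then $h_\llg*f$ vanishes on $S$. For $\llg\ne\pm\llg_k$ it therefore vanishes in $\Og$, and by analyticity in $X$. Hence $\mR(f)=0$ and $f=0$. This proves (c). Since $g$ satisfies \eqref{E:Orth}, the ``only if'' part of (a) follows. \qed

\begin{proof}[Proof of Corollary \ref{C:Width}]
Let $w=\diam\Og$. If $\rho(y)<w$ for some $y\in S$, the construction just given, with $w$ in place of $\rho(x)$, shows that the conditions are insufficient.

Suppose that $\rho=w$ on $S$. Then each $y\in S$ is an end of a diameter, so \eqref{E:Far} holds with $y^*=\exp_y(-w\nu)$, and $y^{**}=y$. The smooth map $y\mapsto y^*$ is thus a diffeomorphism. Its differential multiplies the lengths of the principal vectors by $|Q''(w)-\kappa_jQ'(w)|$, so these numbers are not zero. Hence no center of curvature is at $y^*$. The evolute lies in $\Og$, and Theorem \ref{T:Main}(b) applies.
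\end{proof}

\section{Proof of Lemma \ref{L:Edge}}\label{S:LM}
We first show that the integral of $N_0$ against any analytic function $b$ on $S$ is analytic at $t=0$. For this we pair $W$ and $u$ with the wave
\[
Z(x,t)=\int_S\mG(t,d(x,y))\,b(y)\,d\sg(y).
\]
It solves $\Box Z=0$ for $x\notin S$, and it is analytic for $t>\rho(x)$. Let $s(x)$ be the signed distance to $S$, positive in $\Og'$.

\begin{prop}\label{P:Z}
The following holds for $x$ in a neighborhood of $S$.
\begin{itemize}
\item[(i)] For $t<\rho(x)$ and $x\notin S$, we have $Z=\ag(x,t)\,1_{t>|s(x)|}$, where $\ag$ is analytic in $\{|t|<\rho(x)\}$ and even in $t$.
\item[(ii)] If $n$ is odd, $\ag$ extends analytically to a neighborhood of $\{|t|\le\rho(x)\}$.
\item[(iii)] If $n$ is even, then $Z=Z_++Z_-$ for $t>0$. Here $Z_\pm$ is the boundary value of a function which is analytic in $x$ and holomorphic in $\{\Re t>0,\ 0<\pm\Im t<1\}$, and $Z_\pm$ is analytic for $t>\rho(x)$. On $\{|s(x)|<t<\rho(x)\}$, the difference $Z_+-Z_-$ equals a function $\ag_1$ which is analytic near $\{|s(x)|<t\le\rho(x)\}$.
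\end{itemize}
\end{prop}
\begin{proof}
The function $Q(d(x,y))$ is analytic on $X\times X$. By Proposition \ref{P:Geo}, as a function of $y\in S$ it has only two critical points, both nondegenerate. The critical values $p_0=Q(s(x))$ and $p_1=Q(\rho(x))$ are analytic in $x$. We claim that the image of $b\,d\sg$ under this function has density
\[
\omega(x,p)=(p-p_0)_+^k\,(p_1-p)_+^k\,m(x,p),\qquad k=\tfrac{n-3}{2}=-a-1,
\]
with $m$ analytic near $\{p_0\le p\le p_1\}$.

Between the critical values, this follows by integrating over the compact fibers of an analytic submersion. Near the minimum, the analytic Morse lemma with parameters gives coordinates $z\in\rN^{n-1}$ in which the function is $p_0+|z|^2$ and $b\,d\sg=b_1(x,z)\,dz$. The density is then
\[
\tfrac12(p-p_0)_+^k\int_{\uS^{n-2}}b_1\big(x,\sqrt{p-p_0}\,\theta\big)\,d\theta .
\]
The integral is even in the square root, so it is analytic in $(x,p)$. The maximum is treated in the same way, and the claim follows.

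By \eqref{E:Fund}, $Z$ is a constant multiple of $(\chi_+^a*\omega)(x,Q(t))$, where the convolution is in $p$. For $p<p_1$, substitute $q=p_0+\theta(p-p_0)$ for the variable of integration. Since $a+k+1=0$, the powers of $p-p_0$ cancel:
\begin{equation}\label{E:Conv}
(\chi_+^a*\omega)(x,p)=1_{p>p_0}\int\chi_+^a(1-\theta)\,\theta_+^k\,(p_1-q)^k\,m(x,q)\,d\theta .
\end{equation}
The computation is justified by analytic continuation in $a$. The integral is a fixed distribution supported in $[0,1]$, applied to a function which is analytic in $(x,p,\theta)$. It is therefore analytic for $p_0-\delta<p<p_1$, with some $\delta>0$. For $x$ close to $S$ we have $p_0<\delta$. As $Q$ is even, (i) follows. If $n$ is odd, $k$ is a nonnegative integer, and the integral stays analytic across $p=p_1$. This is (ii).

If $n$ is even, then $a$ is half an odd integer, and
\[
(p+i0)^a+(p-i0)^a=2p_+^a,\qquad (p+i0)^a-(p-i0)^a=2i\sin(\pi a)\,(-p)_+^a .
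\]
Define $Z_\pm$ by replacing $p_+^a$ with $\frac12(p\pm i0)^a$ in \eqref{E:Fund}. The holomorphic extensions exist because $\pm\Im Q(t)>0$ in the stated half-strips. The difference $Z_+-Z_-$ is a multiple of the convolution of $\omega$ with $(-p)_+^a$, evaluated at $Q(t)$. Computing as in \eqref{E:Conv}, with the roles of $p_0$ and $p_1$ exchanged, we get (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Edge}]
By Proposition \ref{P:Z}(i), for $t<\rho_0$ the Cauchy data of $Z$ on $S$ are
\begin{equation}\label{E:CauchyZ}
Z=\ag\,1_{t>0},\qquad \partial_\nu Z=(\partial_\nu\ag)\,1_{t>0}\mp\ag(\cdot,0)\,\delta(t),
\end{equation}
with the upper sign from $\Og'$ and the lower sign from $\Og$. The kernel of $\mG_+$ is symmetric in $x$ and $y$. So for small $|\tau|$,
\[
N^b(\tau):=\int_Sb(y)N_0(y,\tau)\,d\sg(y)=\int_{-\infty}^\tau\!\int_S\ag(y,\tau-t)\chi(t)\psi(y,t)\,d\sg(y)\,dt .
\]
The same integral taken over $-\infty<t<0$ is analytic in $\tau$. Thus $N^b$ differs by an analytic function from
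\[
I(\tau)=\int_0^\tau\!\int_S\ag(y,\tau-t)\psi(y,t)\,d\sg(y)\,dt .
\]
Since $\ag$ is even and $\psi$ is smooth and odd, $I$ is smooth and even.

\smallskip\noindent{\bf Step 1:} \emph{A formula for $I(\tau)$ when $\tau>0$ is small.}
Apply Green's formula in $\Og'\times\rN$ to $u(x,t)$ and $Z(x,\tau-t)$, whose supports meet in a compact set. By \eqref{E:CauchyZ},
\[
\int_0^\tau[\ag(\tau-t),u(t)]\,dt+B(\tau)=0,\qquad B(\tau)=\int_S\ag(y,0)W(y,\tau)\,d\sg(y).
\]
For $t>0$ we have $u=W$ and $\psi=\partial_\nu W-\partial_\nu u$ on $S$. Using the evenness of $\ag$, we get
\begin{equation}\label{E:I1}
I(\tau)=\int_0^\tau[\ag(t-\tau),W(t)]\,dt+B(\tau).
\end{equation}

Let $Z^\sharp$ be equal to $\ag$ for $|t|<\rho(x)$ and to $Z$ for $t>|s(x)|$. Below, integrals in $t$ which involve $Z^\sharp$ are pairings of distributions with smooth functions. Put $T=\diam\Og+1$, and apply Green's formula in $\Og\times(-\infty,T)$ to $Z(x,t-\tau)$ and $W(x,t)$. With the lower sign in \eqref{E:CauchyZ}, this gives
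\[
\int_\tau^T[Z^\sharp(t-\tau),W(t)]\,dt-B(\tau)=M(\tau),
\]
where
\[
M(\tau)=\int_\Og\big(Z(x,T-\tau)W_t(x,T)-Z_t(x,T-\tau)W(x,T)\big)\,dx .
\]
The function $M$ is analytic near $\tau=0$. Eliminating $B$ from \eqref{E:I1}, we obtain an integral with fixed limits:
\begin{equation}\label{E:I2}
I(\tau)=\int_0^T[Z^\sharp(t-\tau),W(t)]\,dt-M(\tau).
\end{equation}

\smallskip\noindent{\bf Step 2:} \emph{The integral in \eqref{E:I2} continues analytically from $\tau>0$ to a neighborhood of $0$.}
Let $n$ be odd. Then $W=P(D_t)V$ and $\partial_\nu W$ vanish for $t>\rho(x)$, while $Z^\sharp(x,t-\tau)=\ag(x,t-\tau)$ for $0\le t<\rho(x)+\tau$. For $\tau>0$, the integral therefore equals
\[
\int_S\int_0^{\rho(x)}\big(\ag(x,t-\tau)\,\partial_\nu W(x,t)-W(x,t)\,\partial_\nu\ag(x,t-\tau)\big)\,dt\,d\sg(x).
\]
By Proposition \ref{P:Z}(ii), this is analytic near $\tau=0$.

Let $n$ be even, and put $t_1=\rho_0/2$. The integral over $[0,t_1]$ is analytic in $\tau$, since $Z^\sharp=\ag$ there. On $[t_1,T]$, split $W=W_++W_-$ as in Lemma \ref{L:Mult}(ii), and use the identity
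\[
[Z,W]=2[Z_+,W_+]+2[Z_-,W_-]-[Z_+-Z_-,\,W_+-W_-].
\]
The function $W_+-W_-=-P(D_t)V$ vanishes for $t>\rho(x)$. So the last term is handled as in the odd case, with $\ag_1$ in place of $\ag$.

In the integral of $[Z_\pm(t-\tau),W_\pm(t)]$, replace $[t_1,T]$ by a fixed arc with the same ends, whose interior lies in $\{\Re t>0,\ 0<\pm\Im t<1\}$. By Proposition \ref{P:Z}, $Z_\pm$ is analytic at $t_1$ and at $T$. It is thus holomorphic in a neighborhood of the closed arc, uniformly for $x\in S$. Hence this integral is holomorphic for small complex $\tau$.

\smallskip\noindent{\bf Step 3:} \emph{$N^b$ is analytic at $0$.}
By Steps 1 and 2, $I$ agrees for small $\tau>0$ with a function $I_1$ which is analytic near $0$. Since $I$ is smooth and even, the Taylor series of $I_1$ is even. So $I=I_1$ for small $\tau<0$ as well.

\smallskip\noindent{\bf Step 4:} \emph{Passage to the wave front set.}
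Regard $S$ as a subset of $\rN^n$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on an open ball of $\cN^n$ containing $S$. The sets
\[
\{b\in\mathcal B:\ |\partial_\tau^lN^b(\tau)|\le j^{l+1}l!\ \mbox{ for all } l\ge0,\ |\tau|\le1/j\},\qquad j=1,2,\dots,
\]
are closed, convex and symmetric, and by Step 3 they cover $\mathcal B$. By Baire's theorem, one of them is a neighborhood of $0$. Hence there is $r>0$ such that every $N^b$ is holomorphic in $|\tau|<2r$ and bounded there by $C\|b\|_{\mathcal B}$. Deforming the contour, we find $\delta>0$, independent of $b$, such that
\[
\left|\int_{-r}^re^{-i\llg t-|\llg|(t-t')^2}N^b(t)\,dt\right|\le C\|b\|_{\mathcal B}\,e^{-2\delta|\llg|}
\]
for all real $\llg$ and all $t'$ near $0$.

Now take $b(y)=\exp(-i\xi\cdot y-\theta|\llg|(y-y')^2)$, with $y'$ in a bounded neighborhood of $S$ in $\rN^n$ and $|\xi|\le\theta|\llg|$. For a small fixed $\theta>0$, we have $\|b\|_{\mathcal B}\le e^{\delta|\llg|}$. The left side above is then an FBI transform of $N_0\delta_S$, and it is $O(e^{-\delta|\llg|})$ in a conic neighborhood of $(y,0;\pm dt)$. By the FBI characterization of the analytic wave front set \cite{Sj}, these covectors are not in $\WF(N_0\delta_S)$. In analytic coordinates that flatten $S$, this distribution is the tensor product of $N_0$ and a Dirac mass, up to a positive analytic factor. It follows that $(y,0;\pm dt)\notin\WF(N_0)$.
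\end{proof}

\section{The results on smooth hypersurfaces}\label{S:Smooth}
In this section $S$ is only smooth. By Theorem \ref{T:Main}(c), the interior eigenfunctions do not describe the range in general. We show that the exterior ones do. Let $\Og'$ be connected. For $\llg>0$ and $\eta\in\uS^{n-1}$, the generalized Dirichlet eigenfunctions of $\Og'$ are
\[
\varphi^\pm_{\llg,\eta}=e_{\llg,\eta}-\Pi_{\pm\llg}(e_{\llg,\eta}|_S).
\]

\begin{theorem}\label{T:Smooth}
Let $S$ be smooth and $\Og'$ connected. A function $g$ belongs to $\mR_S(C_0^\infty(\cOg))$ if and only if it satisfies:
\begin{itemize}
\item[1.] Smoothness $\&$ support condition: $g\in C_0^\infty(S\times[0,\infty))$.
\item[2.] Exterior orthogonality condition: for all $\llg>0$ and $\eta\in\uS^{n-1}$,
\begin{equation}\label{E:OrthE}
\int_0^\infty\!\!\int_Sg(x,r)\Big(\partial_\nu\varphi^+_{\llg,\eta}(x)\Phi_\llg(r)-\partial_\nu\varphi^-_{\llg,\eta}(x)\Phi_{-\llg}(r)\Big)A(r)\,d\sg(x)\,dr=0 .
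\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
The first condition is clearly necessary, so we assume it. Fix $\llg>0$, and let $v_\pm$ be the $(\pm\llg)$-outgoing solution with trace $\int_0^\infty g(\cdot,r)\Phi_{\pm\llg}(r)A(r)\,dr$. Since $\varphi^\pm_{\llg,\eta}$ vanishes on $S$, Proposition \ref{P:Ext}(ii) gives
\[
\int_Sv_\pm\,\partial_\nu\varphi^\pm_{\llg,\eta}\,d\sg=[v_\pm,\varphi^\pm_{\llg,\eta}]=[v_\pm,e_{\llg,\eta}].
\]
Thus \eqref{E:OrthE} says that
\begin{equation}\label{E:Bracket}
[v_+-v_-,\,e_{\llg,\eta}]=0\quad\mbox{for all }\eta .
\end{equation}

If $g=\mR_S(f)$ with $f\in C_0^\infty(\cOg)$, then $v_\pm=\Phi_{\pm\llg}*f$. So $v_+-v_-=c(\llg)h_\llg*f$ is annihilated by $L-\llg^2$ on all of $X$, and Green's formula in $\Og$ gives \eqref{E:Bracket}.

Conversely, assume \eqref{E:Bracket}. Put $v=1_{\Og'}(v_+-v_-)$ and $\mu=(L-\llg^2)v$. Then $\mu$ is supported on $S$ and annihilates all $e_{\llg,\eta}$. By Proposition \ref{P:Ext}(i), $F_\llg=v-\Phi_\llg*\mu$ equals $v_+-v_-$ in $\Og'$. It solves $(L-\llg^2)F_\llg=0$ on $X$, and by \eqref{E:Stone} its trace on $S$ is $c(\llg)\widehat g(\cdot,\llg)$. For $\llg=\llg_k$, Green's formula now yields \eqref{E:Orth}.

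Let $V$ be given by Lemma \ref{L:Int}. By \eqref{E:Trace}, $\widetilde u(\pm\llg)=v_\pm$. If $\llg$ is none of the $\llg_k$, then $c(\llg)\widetilde V(\llg)=F_\llg$ in $\Og$, since both solve the same Dirichlet problem. Hence \eqref{E:JumpF} vanishes for these $\llg$. Lemmas \ref{L:Low} and \ref{L:Zero} complete the proof.
\end{proof}

We return to condition \eqref{E:Orth}. Let $\mathcal D$ be the space of smooth embeddings of the closed unit ball into $X$, with the $C^\infty$ topology. It is a Baire space, in which the analytic embeddings are dense. Each embedding determines a domain $\Og$.

\begin{theorem}\label{T:Generic}
The equivalence in Theorem \ref{T:Main}(a) holds for a residual set of embeddings in $\mathcal D$.
\end{theorem}
\begin{proof}
By Theorem \ref{T:Main}(c), only the ``if'' part can fail. Given $V$ and $W=c(D_t)V$, let $W^0$ be the wave on $X$ with Cauchy data $(0,1_\Og W_t(\cdot,0))$. For admissible $V$, the jump vanishes exactly when $W=W^0$ in $\Og\times\rN$. One direction is Lemma \ref{L:Zero}. For the other, uniqueness of finite energy solutions of the exterior problem gives $Y=W^0$.

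Let $\mathcal F_j$ be the set of embeddings which satisfy \eqref{E:Far} and admit a solution $V$ of $\Box V=0$, even in $t$, such that \eqref{E:Type} holds with $\eg=1/j$ and
\[
\|V\|_{C^{n+4,1}(\cOg\times\rN)}\le j,\qquad \|W-W^0\|_{L^2(\Og\times(-j,j))}\ge1/j .
\]
Here the first norm is computed after pulling back to the unit ball. By Lemmas \ref{L:Int} and \ref{L:Zero}, every embedding for which the ``if'' part fails lies in some $\mathcal F_j$.

Each $\mathcal F_j$ is closed. Indeed, along a convergent sequence of embeddings in $\mathcal F_j$, a subsequence of the pulled back functions $V$ converges in $C^{n+4}$, with supports in a fixed compact set. Since $c$ has order $n-2$, the functions $W$ converge in $C^1$, and the functions $W^0$ converge locally in $L^2$. All the conditions, including \eqref{E:Far}, pass to the limit.

No analytic embedding lies in $\mathcal F_j$. Otherwise, convolve $V$ in $t$ with an even mollifier of small support. The result is admissible and of type $1/(2j)$. By Theorems \ref{T:Reg} and \ref{T:Van}, it satisfies $W=W^0$. Shrinking the mollifier gives $W=W^0$ for $V$ itself, a contradiction. So each $\mathcal F_j$ is nowhere dense.
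\end{proof}

\section*{Appendix}
\subsection*{Proof of Proposition \ref{P:Geo}}
If $x=\exp_y(-s\nu)$ with $s>0$, then $y$ is a critical point of $d(x,\cdot)$ on $S$. The eigenvalues of the Hessian there are
\begin{equation}\label{E:Hess}
Q''(s)/Q'(s)-\kappa_j(y),
\end{equation}
and they decrease strictly in $s$. We also recall that a bounded domain whose boundary has positive principal curvatures is strictly convex. On $\Hs^n$ this follows from the Euclidean statement, by passing to the projective model.

Assume \eqref{E:Far}. Then $y$ maximizes $d(y^*,\cdot)$ on $\cOg$. So $y^*$ lies on the inner normal at $y$, and the numbers \eqref{E:Hess} are nonpositive for $s=d(y,y^*)$. Hence $\cOg$ is strictly convex, and all centers of curvature lie on the chord from $y$ to $y^*$.

Conversely, let the evolute lie in $\cOg$. Then $\cOg$ is strictly convex, and $S$ is diffeomorphic to a sphere. Let $x\in\Og'$. One critical point of $Q(d(x,\cdot))$ on $S$ is the nearest point $y_0$. For any other critical point $y$, the point $x$ lies on the inner normal at $y$, beyond all centers of curvature. By \eqref{E:Hess}, $y$ is a nondegenerate local maximum. The basins of these maxima under the gradient flow are disjoint open sets which cover the connected set $S\setminus\{y_0\}$. So there is exactly one maximum.

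It follows that $\rho$ is smooth in $\Og'$, and that each $y\in S$ is farthest from every point of its inner normal which lies in $\Og'$. Letting that point tend to the end of the chord gives \eqref{E:Far}.

If the evolute lies in $\Og$, the same argument applies to $x\in S$, with the nondegenerate minimum $y_0=x$. The conclusion persists for nearby $x$. \qed

\smallskip
For the example in Section \ref{S:Intro}, consider the ellipsoid $y\cdot My=1$ in $\rN^n$, with largest and smallest semiaxes $a_1$ and $a_n$, and put $\xi=My$. The radii of curvature at $y$ are at most $a_1^2|\xi|$. The normal chord has length $2|\xi|^3/(\xi\cdot M\xi)\ge2a_n^2|\xi|$. Both bounds are attained at an end of the shortest axis, which gives the criterion $a_1^2\le2a_n^2$.

\subsection*{Proof of Proposition \ref{P:Ext}}
The arguments are the usual Euclidean ones (see \cite{CK}). We indicate them in a form that covers $\Hs^n$.

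(i) Integrating $e_{\llg,\eta}$ against spherical harmonics in $\eta$ produces all solutions of $(L-\llg^2)v=0$ with separated polar variables that are regular at the origin. Every solution in a ball about the origin is a locally smooth limit of finite sums of these. For distant $x$, this applies to $\Phi_\llg(d(x,\cdot))$ on a ball containing $\cOg$. So $\Phi_\llg*\mu$ vanishes near infinity, and by analyticity in all of $\Og'$.

(ii) Let $v$ be $\llg$-outgoing, and let $v_1$ be any extension of $v$ to $X$. Then
\begin{equation}\label{E:Rep}
v_1=\Phi_\llg*(L-\llg^2)v_1,
\end{equation}
because this identity holds for potentials $\Phi_\llg*\mu$ and for compactly supported distributions. Apply \eqref{E:Rep} to $H^2_{loc}$ extensions of two $\llg$-outgoing solutions. Green's formula in $\Og$ and the symmetry of the kernel show that their bracket is zero.

For $\Im\llg>0$, $\Pi_\llg b$ is the square integrable solution. Let $\llg\neq0$ be real, and let $v$ be $\llg$-outgoing with zero trace. By \eqref{E:Rep}, $1_{\Og'}v=\Phi_\llg*(\beta\delta_S)$ with $\beta=-\partial_\nu v$. Integrate its trace against $\overline\beta$ and take the imaginary part. By \eqref{E:Stone},
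\[
\int_S\int_Sh_\llg(d(x,y))\,\beta(x)\overline{\beta(y)}\,d\sg(x)\,d\sg(y)=0 .
\]
The kernel is the average over $\eta$ of $e_{\llg,\eta}(x)\overline{e_{\llg,\eta}(y)}$. So $\beta\delta_S$ annihilates all $e_{\llg,\eta}$, and $v=0$ by (i).

For existence, seek $v$ as the double layer potential of a density $\beta$ plus $i$ times its single layer potential. The boundary equation is of the second kind on $H^{3/2}(S)$, and depends holomorphically on $\llg$. For a solution of the homogeneous equation, the potential vanishes in $\Og'$ by uniqueness. By the jump relations, in $\Og$ it satisfies a homogeneous Robin condition with a nonzero imaginary coefficient. Green's formula forces its trace, and hence $\beta$, to vanish. The Fredholm alternative gives existence, and continuity in $\llg$.

(iii) For real $b$, the quantity $-\int_Sb\,\partial_\nu\Pi_{i\kappa}b\,d\sg$ is the minimum of
\[
\int_{\Og'}\big(|\nabla v|^2+(\kappa^2-\gamma^2)v^2\big)\,dx
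\]
over $v\in H^1(\Og')$ with trace $b$. A fixed extension operator into $\Og'$ bounds it above by $C\|b\|^2_{H^{1/2}}$. Extending $v$ into $\Og$ and using $L\ge0$ on $X$ bounds it below by $-C\|b\|^2_{H^{1/2}}$. The form is symmetric, so (iii) follows by polarization. \qed

\end{document}
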